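\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\TT{\mathbb T}
\def\VV{\mathbb V}
\def\WW{\mathbb W}
\def\kk{\Bbbk}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\J{\mathcal J}
\def\M{\mathcal M}
\def\O{\mathcal O}
\def\R{\mathcal R}
\def\U{\mathcal U}
\def\V{\mathcal V}
\def\Z{\mathcal Z}
\def\p{\partial}
\def\a{\alpha}
\def\z{\zeta}
\def\gp{\mathfrak p}
\def\sx{\mathsf x}
\def\sy{\mathsf y}
\def\sP{\mathsf P}
\def\sQ{\mathsf Q}
\def\pr{\operatorname{pr}}
\def\End{\operatorname{End}}
\def\length{\operatorname{length}}

\title{Self-similar oscillating integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which $q$-hypergeometric oscillating integrals are self-similar at roots of unity. This answers a question of Givental.

First, we prove a stationary phase formula for characteristic cycles of arbitrary holonomic $D_q$-modules. Then we show that a simple constituent of an integral of $q$-exponentials with arbitrary coefficients is self-similar exactly when it also occurs in an integral whose coefficients are roots of unity times rational powers of $q$. This can be read off from its exponents at infinity. Finally, we show that the quantum K-theory of every projective manifold is self-similar.
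\end{abstract}

\maketitle

\section*{Toric mirrors at roots of unity}

An oscillating integral usually has one classical limit. The K-theoretic mirrors of toric manifolds found by Givental \cite{Gi6} have one for each root of unity, and these limits all look alike.

The $q$-exponential $e_q(Q)=\exp\sum_{k>0}Q^k/k(1-q^k)$ is annihilated by $P+Q-1$, where $P=q^{Q\p_Q}$. If $q$ is a primitive $m$-th root of unity, then $(P+Q)^m=P^m+Q^m$, and the equation degenerates to the curve $P^m+Q^m=1$. A toric mirror is an integral of a product of $q$-exponentials. Its critical points at a root of order $m$ sweep a Lagrangian variety $L_m$, and Givental observed that
\[ L_m=(\Psi^m)^{-1}L_1,\qquad \Psi^m(P,Q)=(P^m,Q^m).\]
He called this self-similarity and closed his paper with three problems. They ask for a theory of characteristic varieties of $D_q$-modules, for a description of the self-similar oscillating integrals, and for a place for K-theory in mirror symmetry.

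We solve the second problem for integrals of $q$-exponentials (Theorem 1). The main tool is a direct image formula (Theorem 2), which belongs to the first. Toward the third, we prove self-similarity in the quantum K-theory of all projective manifolds (Theorem 4).

\medskip

Let $\kk$ be the algebraic closure of $\CC(q)$. The $\kk$-algebra $\D_n$ is generated by $Q_i^{\pm1},P_i^{\pm1}$, $i=1,\dots,n$, where $P_iQ_i=qQ_iP_i$ and all other pairs commute. The {\em dimension} of a finitely generated module is the degree of its growth. A $\D_n$-module of dimension at most $n$ is {\em holonomic}. To single out one pair of generators, we write $\D_{n+1}=\D_n\langle x^{\pm1},y^{\pm1}\rangle$ with $yx=qxy$.

A {\em twist} of a module is its pull-back by an automorphism of $\D_n$ which takes each generator to a monomial times an element of $\kk^\times$. These elements are the {\em coefficients} of the twist. Twists with coefficients in $q^{\ZZ}$ are {\em changes of coordinates}. By an {\em integral} we mean a module obtained from
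\[ \O=\D_1/\D_1(P-1),\qquad \E=\D_1/\D_1(P+Q-1)\]
by finitely many exterior products, twists, and integrations
\[ H^0M=M/(y-1)M,\qquad H^{-1}M=\ker(y-1:M\to M).\]
These operations account for multiplication of functions, monomial substitutions, restriction to cosets of subtori, and integration against $d\ln x$. Gaussians and $1/e_q$ come from twists. So we obtain the difference systems attached to all contour integrals and Jackson sums
\[ \int \prod\nolimits_j e_q\big(c_j\,x^{a_j}Q^{b_j}\big)^{\pm1}\ d\ln x_1\cdots d\ln x_l,\]
where the $c_j$ are arbitrary algebraic functions of $q$.

Call an element of $\kk^\times$ {\em cyclotomic} if one of its positive powers lies in $q^{\ZZ}$. Such elements form a group $G_0$. The letter $G$ will always denote a divisible subgroup of $\kk^\times$ of finite rank which contains $G_0$.

The order of a root of unity $\z$ is always denoted by $m$. For each $\z$, fix an embedding of $\kk$ into the field of Puiseux series in $q-\z$. A holonomic module $M$ is then defined over $k=\CC((\pi))$, where $\pi$ is a root of $q-\z$. A {\em lattice} in $M$ is a finitely generated submodule $M_0$, over the form of $\D_n$ with coefficients in $R=\CC[[\pi]]$, which spans $M$. Its reduction $\overline M=M_0/\pi M_0$ is a coherent sheaf on the symplectic torus $\TT_n$ with coordinates $\sQ_i=Q_i^m$, $\sP_i=P_i^m$. The {\em characteristic cycle} is
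\[ CC_\z(M)=m^{-n}\,[\overline M],\]
where $[\overline M]$ is the $n$-dimensional cycle of the sheaf. The torus $\TT_n$ is the same for all $\z$, and Givental's relation takes the form $CC_\z=CC_1$.

Finally, let $N$ be a $\D_n$-module which is finite over $\kk[Q^{\pm1}]$. Fix $i$ and treat the other $Q_j$ as constants. Over Puiseux series in $Q_i$, or in $Q_i^{-1}$, the operator $P_i$ can be made triangular with diagonal entries $\rho\,Q_i^{\lambda}$. The factors $\rho$ are the {\em exponents} of $N$. They are algebraic functions of the other $Q_j$, defined modulo $G_0$. We say that a holonomic module {\em has exponents in $G$} if, in all coordinates in which it is finite over $\kk[Q^{\pm1}]$, each exponent is an element of $G$ times a monomial with rational powers.

\medskip

{\tt Theorem 1.} {\em For a simple subquotient $N$ of an integral, the following are equivalent:
\begin{enumerate}
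\item[(i)] some cycle occurs as $CC_\z(N)$ for infinitely many $\z$;
\item[(ii)] the cycles $CC_\z(N)$, for all $\z$, form a finite set;
\item[(iii)] $N$ has exponents in $G_0$;
\item[(iv)] $N$ is a subquotient of an integral with cyclotomic coefficients.
\end{enumerate}
If $N$ is defined over $\QQ(q)$, they are also equivalent to:
\begin{enumerate}
\item[(v)] $CC_\z(N)=CC_1(N)$ for all $\z$ of order prime to a certain integer.
\end{enumerate}}

\medskip

{\tt Remarks.} (1) We call $N$ {\em self-similar} if it satisfies (ii). The module $\D_1/\D_1(P+1)$ shows that some orders must be excluded in (v).

(2) The main point is that (iv) follows from the other conditions. A coefficient can be hidden by integration, and one constituent of an integral can be self-similar while the others are not. The theorem says that nothing new arises in this way.

(3) Outside the class of integrals, (iii) does not imply (ii), and this gives an obstruction. Harper's operator $Q+Q^{-1}+P+P^{-1}-6$ has cyclotomic exponents. By Chambers' formula \cite{Ch}, its cycle at $\z$ is a curve $\sQ+\sQ^{-1}+\sP+\sP^{-1}=\Delta_\z$. In a unitary representation the first four terms of the operator form a Hermitian $m\times m$ matrix of norm at most $4$, so $|\Delta_\z|\geq 2^m-4$. Hence Harper's module is not a subquotient of any integral, whatever the coefficients.

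(4) Holonomic $\D_n$-modules and their Bernstein polynomials were studied by Sabbah \cite{Sa}. Supports at roots of unity were proposed by Kontsevich \cite[\S6]{Ko}, who also singled out the modules built from the $q$-exponential; the implication from (iv) to (v) is in the spirit of his expectations. Etingof \cite{Et} proved that generic supports are Lagrangian, and Kontsevich and Odesskii \cite{KO} gave formulas for their variation with $\z$. Di Vizio's theorem \cite{DV} characterizes the equations with trivial curvatures. For Nahm sums, the relation between expansions at different roots of unity is developed in \cite{GSWZ}.

\section*{Characteristic cycles}

We use the following known results. The first two hold over every field of characteristic $0$ in which $q$ is not a root of unity.

\smallskip

(A) A nonzero finitely generated $\D_n$-module has dimension at least $n$. Holonomic modules have finite length, and $H^0$, $H^{-1}$ preserve holonomicity \cite{Sa}.

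(B) After a change of coordinates, a holonomic module is finite over the Laurent polynomials in $Q$. Every $\D_n$-module finite over this ring is free over it \cite[\S3]{Et}.

(C) A finitely generated module over an iterated skew Laurent extension of a commutative Noetherian domain becomes free over the domain after one nonzero element is inverted \cite[Ch.~9]{MR}.

(D) In a torus over an algebraically closed field of characteristic $0$, the Zariski closure of any subset of a subgroup of finite rank is a finite union of cosets of subtori \cite{La}.

\smallskip

In this section and the next, modules may be taken over $k$ as well as over $\kk$. Replacing $\pi$ by a root of it does not change reductions, and we do so whenever it is convenient.

\medskip

{\tt Lemma 1.} {\em $CC_\z(M)$ is an effective Lagrangian cycle with integer coefficients, and its support $|CC_\z(M)|$ is the support of $\overline M$. It is independent of the lattice, additive in exact sequences, and multiplicative under exterior products. A twist whose coefficients $c$ are units at $\z$ moves it by the corresponding monomial map of $\TT_n$, with coefficients $\pm c(\z)^m$.}

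\medskip

{\tt Proof.} The growth of $\overline M$ does not exceed that of $M$, so its support has dimension at most $n$. If $\pi M_0\subset M_0'\subset M_0$, both reductions are built from $M_0/M_0'$ and $M_0'/\pi M_0$. Up to rescaling, any two lattices are joined by a chain of such steps. This proves independence, and additivity follows by taking induced lattices. At $q=\z$ the algebra is Azumaya of degree $m^n$ over $\TT_n$, which gives integrality.

Restrict $M_0$ to the algebra generated by the $Q_i^{\pm m},P_i^{\pm m}$ over $\CC[[\hbar]]$, where $\hbar=q^{m^2}-1$. This algebra deforms $\CC[\TT_n]$ along the standard Poisson bracket, and $M_0$ is finitely generated over it and has no $\hbar$-torsion. By Gabber's theorem \cite{Ga}, the support of $\overline M$ is coisotropic. Hence it is Lagrangian. The remaining claims are immediate. \qed

\medskip

For instance, $CC_\z(\O)=\{\sP=1\}$ and $CC_\z(\E)=\{\sP+\sQ=1\}$.

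Now let $M$ be holonomic over $\D_{n+1}$, and put $B=\D_n[y^{\pm1}]$. Choose a finite generating set $S\subset M$ and put $V=B[x]S$. The eigenvalues of $y$ on $V/xV$, for all choices of $S$ and of coordinates, are the {\em indicial roots} of $M$. The next lemma is a form of Sabbah's Bernstein polynomial.

\medskip

{\tt Lemma 2.} {\em The $B$-module $V/xV$ has dimension at most $n$ and is killed by a nonzero polynomial in $y$. There is a finitely generated $B$-submodule $U\subset M$ such that $M/U$ has an exhaustive increasing filtration whose layers have these same two properties. The eigenvalues of $y$ on the layers are different from $1$, and have the form $q^j\a^{\pm1}$ with $\a$ in a finite set of indicial roots.}

\medskip

{\tt Proof.} The modules $x^jV/x^{j+1}V$ all have the same growth function $h(d)$. Adding $d$ of them gives $d\,h(d)=O(d^{n+1})$. If $V/xV$ were not torsion over the polynomials in $y$, then (A), applied over the field of rational functions in $y$, would give it growth at least $d^{n+1}$. This proves the first assertion.

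Put $U_J=\sum_{|j|\leq J}x^jBS$. We have $V/xV=BS/(BS\cap xV)$, and since $B$ is Noetherian, $BS\cap xV\subset\sum_{j=1}^r x^jBS$ for some $r$. So for $J\geq r$ the image of $x^{-J-1}BS$ in $U_{J+1}/U_J$ is a quotient of $V/xV$, with the eigenvalues of $y$ multiplied by $q^{-J-1}$. The image of $x^{J+1}BS$ is treated in the same way, using the coordinates $(x^{-1},y^{-1})$. For large $J$ the eigenvalue $1$ no longer occurs, and we take $U=U_J$. \qed

\section*{Stationary phase}

Let $\sx=x^m$, $\sy=y^m$ be the first two coordinates on $\TT_{n+1}$, and let $\pr$ be the projection forgetting $\sx$. For an irreducible Lagrangian $\Lambda\subset\TT_{n+1}$, let $\pr_*\Lambda$ be the closure of its image, multiplied by the degree of $\pr|_\Lambda$. It is $0$ if the dimension drops. Define, and extend by linearity,
\[ \int\Lambda=\pr_*\Lambda\cdot\{\sy=1\}.\]
This intersection is proper. Indeed, if $\sy$ is constant on $\Lambda$, then $\Lambda$ is invariant under the Hamiltonian flow of $\sy$. That flow rescales $\sx$, so $\pr_*\Lambda=0$. Taking the closure accounts for critical points at infinity.

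For $s\in\QQ$, let $M^s$ be the twist of $M$ by $x\mapsto\pi^{-s}x$.

\medskip

{\tt Theorem 2.} {\em For every holonomic $\D_{n+1}$-module $M$ and every $\z$,
\[ CC_\z(H^0M)-CC_\z(H^{-1}M)=\sum_{s\in\QQ}\int CC_\z(M^s).\]
The sum is finite. Moreover,
\[ \{\sy=1\}\times CC_\z(H^{-1}M)\leq CC_\z(M).\]}

{\tt Remark.} No properness or transversality is assumed. In this respect the formula resembles Ginzburg's limit formula for $D$-modules \cite{Gin}. The terms with $s\neq0$ are needed: $\D_1/\D_1(x-\pi)$ has empty cycle and one-dimensional $H^0$.

\medskip

Take $U$ as in Lemma 2, a lattice $U_0\subset U$, and its reduction $\overline U$. Both $\overline U$ and $\overline{M^s}$ are modules over the commutative ring $\Z=\CC[y^{\pm1},Q^{\pm m},P^{\pm m}]$.

\medskip

{\tt Lemma 3.} {\em For each prime $\gp\subset\Z$ of dimension $n+1$,
\[ \length\overline U_\gp=\sum\nolimits_s\length\,(\overline{M^s})_\gp .\]}

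{\tt Proof.} Choose $n+1$ of the elements $y,Q_i^m,P_i^m$ which are algebraically independent modulo $\gp$. Let $C$ be the $R$-algebra generated by them and their inverses. It is a Noetherian domain, commutative modulo $\pi$. Complete its skew field of fractions in the $\pi$-adic valuation. Call the result $\F$, its valuation ring $\R$, and its residue field $\kappa$. The ring $\R$ is flat over $C$, being the completion of an Ore localization which is a valuation ring.

The space $\V=\F\otimes_CM$ is finite-dimensional, because $M$ has growth $O(d^{n+1})$. It equals $\F\otimes_CU$, because modules of dimension at most $n$ are $C$-torsion. The generators $x,y,Q_i,P_i$ normalize $C$ and preserve the valuation. So they act on $\V$ by semilinear bijections, which commute up to powers of the unit $q$.

Let $\phi$ be one of the generators. We claim, as in the Dieudonn\'e--Manin theory, that after extracting a root of $\pi$ we have $\V=\bigoplus_s\V_s$, where $\V_s$ consists of the vectors with bounded orbit under $(\pi^{-s}\phi)^{\ZZ}$. For $v\neq0$, let $\phi^rv=\sum_{i<r}a_i\phi^iv$ be the first linear relation among the iterates, and put
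\[ s(v)=\min_i\ \operatorname{val}(a_i)/(r-i).\]
The iterates of $v$ under $\pi^{-s(v)}\phi$ span a free $\R$-module of rank $r$, and the $r$-th iterate is nonzero in it modulo $\pi$. So this operator is not topologically nilpotent. If $s$ is the least value of $s(v)$ on a basis, then $\pi^{-s}\phi$ preserves an $\R$-lattice in $\V$ and is not topologically nilpotent. By Fitting's lemma and completeness, the lattice splits into a nonzero part where the operator is bijective and a part where it is topologically nilpotent. Induction on $\dim\V$ proves the claim.

The other generators preserve each $\V_s$. Hence $\V=\bigoplus\V_{s,\sigma}$, where $s$ is the slope of $x$ and $\sigma$ is the vector of slopes of $y,Q_i,P_i$. Put $\V'=\bigoplus_s\V_{s,0}$.

By flatness, $\U=\R\otimes_CU_0$ is a submodule of $\V$. It spans $\V$, and is spanned over $\R$ by finitely many orbits of the monomials of $B$. The intersection $\U_\infty=\bigcap_j\pi^j\U$ is an invariant subspace. Lifting a basis of $\U/\pi\U$ and using completeness, we see that $\U/\U_\infty$ is finitely generated over $\R$. It is thus an invariant lattice in $\V/\U_\infty$, so $\U_\infty$ contains all $\V_{s,\sigma}$ with $\sigma\neq0$. On the other hand, the projection of $\U$ to $\V'$ is bounded. Therefore $\kappa\otimes\overline U=\U/\pi\U$ is the reduction of an invariant lattice in $\V'$.

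The same argument, with $\pi^{-s}x$ added to the generators, shows that $\kappa\otimes\overline{M^s}$ is the reduction of an invariant lattice in $\V_{s,0}$. The direct sum of these lattices is another lattice in $\V'$ invariant under the monomials of $B$. As in Lemma 1, the two reductions have the same composition factors over $\kappa\otimes\Z$. Localize at $\gp$. \qed

\medskip

{\tt Proof of Theorem 2.} The subspaces $x^jH^{-1}M$ lie in distinct eigenspaces of $y$. Their sum is a submodule $\O\boxtimes H^{-1}M\subset M$, and the inequality follows.

Let $\nu$ be the $m$-fold covering $y\mapsto\sy=y^m$. The cycle of $\overline{M^s}$ over $\Z[\sx^{\pm1}]$ is invariant under the deck transformations, since $x$ conjugates $y$ to a multiple by a primitive $m$-th root of unity. Its direct image under $\nu$ is $m^{n+1}CC_\z(M^s)$. So it equals $m^n\nu^*CC_\z(M^s)$. By Lemma 3, the $(n+1)$-dimensional cycle of $\overline U$ is
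\[ m^n\,\nu^*\sum\nolimits_s\pr_*CC_\z(M^s).\]
In particular the sum is finite, and no component of this cycle lies in $\{y=1\}$. The kernel and cokernel of $y-1$ on $\overline U$ therefore have dimension at most $n$. By \cite[A.2.7]{Fu},
\[ [\operatorname{coker}]-[\ker]=m^n\sum\nolimits_s\int CC_\z(M^s).\]

Let $H_0^0$ and $H_0^{-1}$ be the cokernel and kernel of $y-1$ on $U_0$. Since $y-1$ is bijective on $M/U$, they become $H^0M$ and $H^{-1}M$ when $\pi$ is inverted. By the snake lemma, the left side of the last formula equals
\[ [H_0^0/\pi H_0^0]-[\ker(\pi|H_0^0)]-[H_0^{-1}/\pi H_0^{-1}].\]
The torsion submodule of $H_0^0$ contributes equally to the first two terms. What remains is $m^nCC_\z(H^0M)-m^nCC_\z(H^{-1}M)$. \qed

\section*{Coefficients and exponents}

For $s\in\QQ^{2n}$, we now write $M^s$ for the twist which multiplies the $2n$ generators by the powers $\pi^{-s_1},\dots,\pi^{-s_{2n}}$.

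For a field $F$, let $K_2(F)_\QQ$ be the quotient of $\bigwedge^2(F^\times\otimes\QQ)$ by the Steinberg elements $z\wedge(1-z)$. Consider a valuation of $F$ with residue field $\overline F$. Extend the reduction of units to a linear map $r:F^\times\otimes\QQ\to\overline F^\times\otimes\QQ$, and let $\ell$ be any linear function on $F^\times\otimes\QQ$ vanishing on units. For $z\neq0,1$, either $z$ and $1-z$ are both units, or one of them reduces to $1$, or their ratio reduces to $-1$. Hence the specialization and the tame symbol,
\[ f\wedge g\mapsto r(f)\wedge r(g)\quad\text{and}\quad f\wedge g\mapsto\ell(g)r(f)-\ell(f)r(g),\]
descend to $K_2(F)_\QQ$.

\medskip

{\tt Lemma 4.} {\em Let $M$ be an integral, and $c=(c_1,\dots,c_d)$ the list of coefficients used in its construction. Consider those $\z$ at which all $c_j$ are units.

(a) For every $s$, the cycle $CC_\z(M^s)$ is invariant under the one-parameter subgroup of $\TT_n$ with weights proportional to $s$.

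(b) There is a closed subset $W\subset\TT_n\times(\CC^\times)^d$ which contains all the sets $|CC_\z(M)|\times\{c(\z)^m\}$ and has the following property. For each point $(\sQ,\sP,t)$ of $W$ over a field $F$, after extending $F$,
\[ \sum\nolimits_i\sP_i\wedge\sQ_i=\sum\nolimits_j t_j\wedge f_j\quad\text{in }K_2(F)_\QQ,\quad\text{for some }f_j\in F^\times\otimes\QQ.\]}

{\tt Proof.} For $\O$ and $\E$, the reduction of the twisted module is defined by the initial form of $P-1$ or $P+Q-1$. This form is homogeneous for the weights $s$, which proves (a). Part (b) is the Steinberg relation. Both properties pass to exterior products. They also pass to twists, by Lemma 1; for $W$ we take the union over all signs.

Suppose they hold for a $\D_{n+1}$-module $M$, and apply Theorem 2 to $M^{(0,0,s')}$, where the zeros are the weights of $x$ and $y$. Each cycle $\int CC_\z(M^{(s,0,s')})$ is invariant under the subgroup with weights $s'$. By the inequality in Theorem 2, so is every component of the cycle of $H^{-1}$. This proves (a) for $H^{-1}M$ and $H^0M$.

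For $s'=0$ and $s\neq0$, the cycle $CC_\z(M^{(s,0,0)})$ is invariant under rescaling of $\sx$ and so contributes nothing. Thus
\begin{equation}\label{int} CC_\z(H^0M)=CC_\z(H^{-1}M)+\int CC_\z(M).\end{equation}
Consequently the set $W'=\overline{\pr W}\cap\{\sy=1\}$ contains the supports for both $H^0M$ and $H^{-1}M$. Each point of $W'$ is the center of a valuation on a field $F$ in which the relation for the generic point of some component of $W$ holds. Specialization kills $\sy\wedge\sx$ and gives the relation for $W'$. \qed

\medskip

{\tt Proof of (iv)$\Rightarrow$(ii).} A cyclotomic $c$ is a unit at every $\z$, and $c(\z)^m$ takes finitely many values. So exterior products and cyclotomic twists preserve finiteness of the set of cycles. Integration preserves it by (\ref{int}) and the inequality in Theorem 2. For a subquotient $N$ of $M$, we have $0\leq CC_\z(N)\leq CC_\z(M)$. \qed

\medskip

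For toric mirrors, the changes of coordinates come from integer changes of the $Q$'s and produce no signs. So by (\ref{int}), the alternating sum of the cycles is the same for all $\z$, with no exceptions.

\medskip

{\tt Proof of (ii)$\Rightarrow$(v).} Let $N_0$ be a finitely generated submodule, over the form of $\D_n$ with coefficients in $\ZZ[q^{\pm1}]$, which spans $N$. Apply (C) to $N_0$, and then to $N_0/\delta N_0$ for each non-constant irreducible polynomial $\delta$ which had to be inverted. By the local criterion of flatness, $N_0$ becomes flat after some integer $e$ is inverted. Enlarge $e$ so that the finitely many cycles $CC_\z(N)$ remain distinct modulo every prime not dividing $e$.

We use induction on the number of prime factors of $m$, where $m$ is prime to $e$. Write $\z=\z'\eta$, where $\eta$ has order $p^l$ and $\z'$ has order prime to $p$. Modulo a prime above $p$, the specializations of $N_0$ at $\z$ and at $\z'$ coincide. Regard them as sheaves on the torus with coordinates $Q^m,P^m$. By flatness, their cycles commute with reduction, so
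\[ CC_\z(N)\equiv p^{-ln}\,\Psi^{p^l}_*\,CC_{\z'}(N).\]
By induction $CC_{\z'}(N)=CC_1(N)$, and this cycle is defined over $\QQ$. Modulo $p$ the map $\Psi^p$ is the Frobenius, which multiplies an $n$-dimensional cycle defined over $\mathbb F_p$ by $p^n$. So $CC_\z(N)$ is congruent to $CC_1(N)$, and hence equal to it. \qed

\medskip

The use of the tame symbol in the next proof follows \cite{CC}.

\medskip

{\tt Lemma 5.} {\em (a) The indicial roots of any submodule of an integral with coefficients in $G$ lie in $G$.

(b) If $M$ is a holonomic $\D_1$-module and $|CC_\z(M)|$ lies in one curve for infinitely many $\z$, then the indicial roots of $M$ lie in $G_0$.}

\medskip

{\tt Proof.} We begin with two observations. First, if $\beta\in\kk^\times$ and $\beta(\z)^m$ takes the same value for infinitely many $\z$, then $\beta\in G_0$. Indeed, by (D) the curve $(q,\beta)$ has an equation $q^a\beta^b=\gamma$ with $b\neq0$ and $\gamma\in\CC^\times$. Then $\gamma^m$ is the same for infinitely many $m$, so $\gamma$ is a root of unity.

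Second, let $\a$ be an eigenvalue of $y$ on $V/xV$, in the notation of Lemma 2. We claim that for almost all $\z$, the closure of $|CC_\z(M)|$ in the space where $\sx$ may vanish contains a point with $\sx=0$, $\sy=\a(\z)^m$. Spread $V$ and $M=\bigcup x^{-j}V$ out over the coordinate ring of a smooth affine curve. By (C), we may assume that $V/xV$ and its nonzero quotient by $y-\a$ are free over this ring. Then $M/V$ is flat, so at every point of the curve $\overline V$ embeds in $\overline M=\overline V[\sx^{-1}]$. The support of $\overline V$ is therefore the closure of the support of $\overline M$. It contains a point as claimed, because $\overline V/(x,y-\a(\z))\overline V\neq0$.

In case (b), the closure of the curve has finitely many points with $\sx=0$ and $\sy\in\CC^\times$, in any given coordinates. The two observations give $\a\in G_0$.

In case (a), take $W$ from Lemma 4, and a component of the intersection of its closure with $\{\sx=0\}$. Choose a valuation centered at the generic point of this component, and $\ell$ with $\ell(\sx)=1$. All other coordinates are units. The tame symbol of the relation in Lemma 4 shows that the component satisfies an equation $\sy^e=t^u$, with $e>0$ and $u\in\ZZ^d$. There are finitely many components. So for one of them, $(\a^ec^{-u})(\z)^m=1$ for infinitely many $\z$. Hence $\a^ec^{-u}\in G_0$, and $\a\in G$. \qed

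\medskip

We recall how exponents are computed \cite{Sau}; the theory is formal and works over any algebraically closed field of constants. Take the minimal operator $\sum a_lP_i^l$ of a vector, and its Newton polygon in the plane of $Q_i,P_i$. The terms on an edge not parallel to the $Q_i$-axis form a polynomial in a monomial $Q_i^aP_i^b$, $b>0$. The $b$-th roots of its nonzero roots are exponents, and all exponents are obtained in this way from a basis. Exponents of a subquotient are exponents of the module. They are inverted by duality and multiplied by tensor products.

For a $\D_{n+1}$-module $\M$ and $a\in\kk^\times$, put $\M_a=\M/(y-a)\M$. Multiplication by $x$ gives $\M_a\cong\M_{qa}$. If $\M$ is holonomic, then $\VV=\kk(y)\otimes_{\kk[y]}\M$ is a holonomic $\D_n$-module over the field $\kk(y)$. By (B), we may choose coordinates in $\D_n$ so that $\VV$ has a finite basis over $\kk(y)[Q^{\pm1}]$. For almost all $a$, let $\VV_a$ be the module obtained by putting $y=a$ in the matrices of the $P_i$.

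\medskip

{\tt Lemma 6.} {\em (a) Let $\M$ be an integral with coefficients in $G$. Then $\M_a\cong\VV_a$ for all $a$ outside the union of a finite set and finitely many $q^{\ZZ}$-orbits in $G$. The exponents of $\VV$ have the form $\a y^rQ^b$, with $\a\in G$ and rational powers $r,b$.

(b) A holonomic module which satisfies condition (i) of Theorem 1 has exponents in $G_0$.}

\medskip

{\tt Proof.} Take $U\subset\M$ from Lemma 2. By Lemma 5, $y-a$ is bijective on $\M/U$ for $a$ outside finitely many $q^{\ZZ}$-orbits in $G$. For such $a$ we have $\M_a=U/(y-a)U$. As $U$ is finitely generated over $B$, it agrees with the span of our basis once a polynomial in $y$ is inverted. This proves the first assertion.

Next consider a $\D_1$-module, a vector $v$ with minimal operator $L$, and an edge as above. In suitable coordinates $(x,y)$, and up to a monomial factor, $L=\chi(y)+xL'$, where $\chi$ is the edge polynomial and $L'\in B[x]$. Any operator annihilating $v$ becomes a left multiple of $L$ when multiplied by some polynomial in $Q$. The part of lowest degree in $x$ of such a polynomial is a monomial, since the edge is not parallel to the $Q$-axis. It follows that $V/xV=\kk[y^{\pm1}]/(\chi)$ for $V=B[x]v$. So the roots of $\chi$ are indicial roots of $\D_1v$. By Lemma 5, the exponents lie in $G$ under the hypothesis of its part (a), and in $G_0$ under that of its part (b).

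To finish (a), fix $i$, and specialize $y$ and the $Q_j$, $j\neq i$, to roots of unity. For a Zariski dense set of choices, the result is an integral over $\D_1$ with coefficients in $G$, and the minimal operators of the basis vectors specialize to minimal operators with the same Newton polygons. So the graph of each exponent of $\VV$ has a Zariski dense set of points with coordinates in $G$. By (D) it is a coset of a subtorus through such a point, as required.

For (b), let $N$ be finite over $\kk[Q^{\pm1}]$, and specialize $Q_j$, $j\neq i$, to roots of unity $\gamma_j$. For almost all $\z$, a basis of $N$ spans a lattice, and $|CC_\z(N)|$ is finite over the $\sQ$-torus. The support of the specialized module then lies in the projection of the curve $|CC_\z(N)|\cap\{\sQ_j=\gamma_j^m,\ j\neq i\}$. By (i), the same curve occurs for infinitely many $\z$. So the specialized exponents lie in $G_0$, and (D) applies as before. \qed

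\medskip

This proves (i)$\Rightarrow$(iii). The implications (ii)$\Rightarrow$(i) and (v)$\Rightarrow$(i) are trivial. It remains to deduce (iv) from (iii).

\section*{Rigidity}

We prove more: a constituent of an integral needs no coefficients other than those visible in its exponents.

\medskip

{\tt Theorem 3.} {\em If a simple subquotient $N$ of an integral has exponents in $G$, then $N$ is a subquotient of an integral with coefficients in $G$.}

\medskip

The plan is to turn a superfluous coefficient $c$ into a variable $y$. The module $N$ then occurs in the fibers at all the points $q^jc$. We will show that it occurs there in bounded degree, and therefore occurs in almost every fiber.

\medskip

{\tt Lemma 7.} {\em Let $c\notin G$. Every integral with coefficients in $G\cdot c^{\ZZ}$ is isomorphic to $\M_c$ for some integral $\M$ with coefficients in $G$.}

\medskip

{\tt Proof.} We follow the construction of the integral. For $\O$ and $\E$, take the exterior product with $\D_1/\D_1(x-1)=\kk[y^{\pm1}]$.

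Given $\M$ and $\M'$ with distinguished pairs $(x,y)$ and $(x',y')$, take the quotient of $\M\boxtimes\M'$ by $y/y'-1$. This is a change of coordinates followed by $H^0$. The pair $(xx',y)$ acts on the result, and the fiber at $c$ is $\M_c\boxtimes\M'_c$.

To lift a twist, replace $c$ by $y$ in its coefficients. Then send $y$ to itself, and $x$ to $xw$, where the monomial $w\in\D_n$ is chosen so that $xw$ commutes with the images of the $Q_i$ and $P_i$. Such a $w$ exists because the symplectic form on the lattice of monomials is unimodular.

Finally, $y-c$ is injective on any integral $\M$ with coefficients in $G$. For if $yv=cv$ with $v\neq0$, then $B[x]v=\bigoplus_{j\geq0}x^jBv$, so $c$ is an indicial root of $\D_{n+1}v$, contrary to Lemma 5. Apply this to $\M$ and to its $H^0$ and $H^{-1}$ with respect to another pair of generators. We see that these two operations commute with taking the fiber at $c$. \qed

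\medskip

Let $K$ be a finite extension of $\kk(y)$, the function field of a curve over $\kk$. Let $\WW$ be a $\D_n$-module over $K$ with a fixed finite basis over $K[Q^{\pm1}]$. It has specializations $\WW_\sigma$ at almost all points $\sigma$ of the curve. We say that a vector has degree at most $D$ if all powers of the $Q_i$ in its coordinates lie between $-D$ and $D$.

\medskip

{\tt Lemma 8.} {\em Suppose the exponents of $\WW$ have the form $\a y^rQ^b$ with $\a\in G$. There is a $D$ such that the following holds for all but finitely many $\sigma$ with $y(\sigma)\notin G$. If $v\in\WW_\sigma$ satisfies $P_iv=\mu_iv$ for all $i$, where the $\mu_i$ are nonzero constants times monomials, then some monomial multiple of $v$ has degree at most $D$. If all $\mu_i=1$, then $v$ itself has degree at most $D$.}

\medskip

{\tt Proof.} Fix $i$, and write $t=Q_i$ and $\mu_i=\mu\,t^u$, with $\mu$ independent of $t$. Let $f$ be a vector of the dual basis, and $\sum a_lP_i^l$ its minimal operator. Discard the finitely many $\sigma$ at which the Newton polygons of these operators change. The coordinate $\varphi=\langle f,v\rangle$ satisfies
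\[ \sum\nolimits_l a_l(\sigma)\ q^{-ul(l-1)/2}\,(\mu t^u)^{-l}\ \varphi(q^lt)=0.\]
Suppose that $\varphi\neq0$, and let $t^j$ be the lowest power of $t$ in it. The terms of lowest order must cancel, which says that $q^j/\mu$ is a root of a specialized edge polynomial. Thus $q^j/\mu=\rho(\sigma)$, where $\rho$ belongs to a finite list of exponents of the dual module. Likewise, if $t^{j'}$ is the highest power in any nonzero coordinate, then $q^{j'}/\mu=\rho'(\sigma)$. Hence
\[ q^{e(j'-j)}=\a\,y(\sigma)^rQ^b,\]
where $\a\in G$ and the integer data $e>0$, $r$, $b$ come from a finite list independent of $\sigma$. Clearly $b=0$. Since $G$ contains all roots of its elements and $y(\sigma)\notin G$, also $r=0$. So $q^{e(j'-j)}=\a$, and $j'-j$ is bounded. If $\mu_i=1$, the same reasoning applies to $q^j=\rho(\sigma)$ and $q^{j'}=\rho'(\sigma)$ separately. \qed

\medskip

{\tt Proof of Theorem 3.} Suppose $N$ occurs in an integral with coefficients in a group $G'\supsetneq G$. The quotient $G'/G$ is a finite-dimensional vector space over $\QQ$. Choose a hyperplane in it. By induction on the dimension, we may replace $G$ by the preimage of this hyperplane. The finitely many coefficients then lie in $G\cdot c^{\ZZ}$ for some $c\notin G$. By Lemma 7, $N$ is a subquotient of $\M_c$, where $\M$ is an integral with coefficients in $G$.

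Choose coordinates and form $\VV$ as before Lemma 6. Choose a composition series of $\VV$ over the algebraic closure of $\kk(y)$. It is defined over a finite extension $K$. By (B) its factors $\WW$ are free over $K[Q^{\pm1}]$, and by Lemma 6 they satisfy the hypothesis of Lemma 8. So do their exterior powers. For almost all $\sigma$, the module $\VV_{y(\sigma)}$ has a filtration with the factors $\WW_\sigma$.

We claim that $\WW_\sigma$ is simple for all but finitely many $\sigma$ with $y(\sigma)\notin G$. Here we use Beke's classical device of exterior powers. By (B), a proper nonzero submodule is free of some rank $l$ with $0<l<\operatorname{rank}\WW$. Its determinant is generated by a decomposable vector $v\in\bigwedge^l\WW_\sigma$ on which each $P_i$ acts by a unit $\mu_i$ of $\kk[Q^{\pm1}]$. By Lemma 8, we may take $v$ of bounded degree. The monomials in the $\mu_i$ then range over a finite set. The equations $P_iv=\mu_iv$ and the Pl\"ucker relations thus form finitely many algebraic systems, in $\sigma$ and in the coefficients of $v$ and $\mu_i$. If one of them had solutions with $v\neq0$ and $\mu_i\neq0$ for infinitely many $\sigma$, it would have such a solution over the algebraic closure of $K$. That solution would define a proper nonzero submodule of $\WW$, which is impossible. The claim follows.

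For almost all $j\in\ZZ$ we have $\M_c\cong\M_{q^jc}\cong\VV_{q^jc}$. Hence for one of the factors $\WW$, we have $N\cong\WW_\sigma$ for infinitely many $\sigma$ with $y(\sigma)\notin G$. In particular $N$ is free of finite rank over $\kk[Q^{\pm1}]$ in our coordinates. Since $N$ has exponents in $G$, Lemma 8 applies to $N^*\otimes\WW$, where the dual and the tensor product are taken over the Laurent polynomials in $Q$.

Our isomorphisms are vectors in $N^*\otimes\WW_\sigma$ fixed by all $P_i$. So they have degree at most $D$. Fixed vectors of degree at most $D$ are the solutions of a finite linear system depending rationally on $\sigma$. This system has a nonzero solution for infinitely many $\sigma$, and therefore for almost all $\sigma$. As $N$ is simple, it embeds in $\WW_\sigma$ for almost all $\sigma$.

Now choose $\sigma$ so that $a=y(\sigma)$ is a root of unity outside all the exceptional sets. This is possible because a $q^{\ZZ}$-orbit contains at most one root of unity. Then $N$ is a subquotient of $\VV_a\cong\M_a$, which is an integral with coefficients in $G$. \qed

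\medskip

Taking $G=G_0$ completes the proof of Theorem 1.

\section*{Quantum K-theory}

Let $X$ be a complex projective manifold, and put $K=K^0(X)\otimes\CC$. Let $Q_i$ be the Novikov variables corresponding to a basis $p_i$ of $H^2(X,\ZZ)$ modulo torsion which is non-negative on the Mori cone. In this section $P_i$ denotes multiplication by a line bundle with Chern character $e^{-p_i}$. Let $\J$ be the genus-$0$ K-theoretic J-function of $X$. Define the operator $T(Q,q)=1+O(Q)$ on $K$ by
\[ T\Phi=\p_\epsilon\J(\epsilon\Phi)|_{\epsilon=0}.\]
We need two results of Givental and Tonita \cite{GT}. The first (see also \cite{IMT}) is the difference equation
\[ P_i\,q^{Q_i\p_{Q_i}}\,T=T\,A_i(Q,q),\qquad A_i\in(\End K)[q^{\pm1}][[Q]].\]

The second is their adelic characterization, which we use in the form given in \cite{Gi8}. The tangent space to the cone of fake quantum K-theory at $\J(0)$ is spanned by the expansions at $q=1$ of the columns of $T$. In these terms, the characterization implies the following. For $\z$ of order $m>1$, the expansion of $\J(\epsilon\Phi)$ at $q=\z$ lies, to first order in $\epsilon$, in the span over $\CC[[q-\z,Q]]$ of the columns of
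\[ \nabla_\z\,\Psi^m\,T(Q^m,q^{m^2}).\]
Here $\Psi^m$ is the Adams operation on $K$, and $\nabla_\z$ is multiplication by an explicit invertible element of $K[[q-\z]]$. (The sources take $q^m$ as the local variable and apply $\Psi^m$ to it, which accounts for $q^{m^2}$.)

Write $q^{(i)}Q$ for the result of multiplying $Q_i$ by $q$. The $m$-th power of the $i$-th shift operator has the matrix
\[ C_i(Q,q)=A_i(Q,q)\,A_i(q^{(i)}Q,q)\cdots A_i\big((q^{m-1})^{(i)}Q,q\big).\]
The joint spectrum of the {\em curvatures} $C_i(Q,\z)$ is the formal counterpart of the characteristic cycle.

\medskip

{\tt Theorem 4.} {\em For every projective manifold $X$ and every root of unity $\z$ of order $m$, the operators $C_i(Q,\z)$ are simultaneously conjugate over $\CC[[Q]]$ to the operators $A_i(Q^m,1)$. In particular, $L_m=(\Psi^m)^{-1}L_1$ holds in the quantum K-theory of $X$.}

\medskip

{\tt Proof.} We may assume $m>1$. Differentiating in $\epsilon$, we get
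\[ T(Q,q)=\nabla_\z\,\Psi^m\,T(Q^m,q^{m^2})\ \Gamma(Q,q),\qquad\Gamma\in(\End K)[[q-\z,Q]].\]
Putting $Q=0$ shows that $\Gamma$ is invertible. Apply $(P_iq^{Q_i\p_{Q_i}})^m$ to both sides. On the left we obtain $TC_i$. On the right, $P_i^m\Psi^m=\Psi^mP_i$, and $Q_i^m$ is multiplied by $q^{m^2}$. So we can use the difference equation with $(Q^m,q^{m^2})$ in place of $(Q,q)$. Cancelling the common invertible factor, we find
\[ \Gamma(Q,q)\,C_i(Q,q)=A_i(Q^m,q^{m^2})\ \Gamma\big((q^m)^{(i)}Q,q\big).\]
All terms are regular at $q=\z$. Put $q=\z$. \qed

\medskip

{\tt Remark.} The deduction is short, and its substance lies in \cite{GT}. The analogous equality of spectra for quasimaps to quiver varieties is due to Koroteev and Smirnov \cite{KS}. Bai and Lee \cite{BL} identified the curvatures in the quasimap setting with quantum Adams operations.

\medskip

We end with two consequences and two questions.

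(i) By Theorem 1 and Lemma 4, the element $\sum\sP_i\wedge\sQ_i$ vanishes in $K_2\otimes\QQ$ of an extension of the function field, on each component of the cycle of a self-similar constituent of any integral. This is the $K_2$ condition of \cite{Ko,GS}.

(ii) By Theorem 4, self-similarity is a property of quantum K-theory as such. It does not depend on a torus action or on the existence of a mirror.

We have not shown that every self-similar holonomic module occurs in an integral. That would be a $q$-analogue of the Bombieri--Dwork conjecture. Nor have we determined which manifolds have such integrals as their mirrors.

\end{document}
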